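# Limit theorems for Hurst's rescaled range estimator

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the asymptotic distribution of the classical R/S regression estimator of the Hurst index. For fractionally integrated nonlinear processes it is normal for every $H\in(0,1)$, with a variance that does not involve the short-run dynamics. For fractional Gaussian noise we also obtain the leading term of the bias and the optimal rate of convergence. The bias changes sign at $H=2/3$. The results are applied to confidence intervals and to detrended fluctuation analysis.

## 1. Introduction

Rescaled range analysis is the oldest method of measuring long memory. It was introduced by Hurst [13], developed by Mandelbrot and Wallis [16], and remains in wide use. The aim of this paper is to supply its distribution theory.

Cut a sample $X_1,\dots,X_n$ into consecutive blocks of length $m$. Let $\bar X_{m,b}$ and $S_{m,b}^2$ be the mean and variance (with divisor $m$) of block $b$, and put

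$$Z_{m,b}(k)=\sum_{t=1}^k(X_{(b-1)m+t}-\bar X_{m,b}),\qquad R_{m,b}=\max_{0\le k\le m}Z_{m,b}(k)-\min_{0\le k\le m}Z_{m,b}(k).$$

Let $\bar Q_m$ be the average of $Q_{m,b}=R_{m,b}/S_{m,b}$ over $b\le n/m$, where $0/0=0$. For fixed positive integers $k_1<\dots<k_p$, $p\ge2$, the R/S estimator is the least squares slope of $\log\bar Q_{k_jm}$ on $\log k_j$:

$$\hat H=\sum_{j=1}^p w_j\log\bar Q_{k_jm}.\tag{1.1}$$

The weights satisfy $\sum w_j=0$ and $\sum w_j\log k_j=1$, and $\sum w_jk_j^x$ has the sign of $x$. We study (1.1) under the model

$$(1-B)^d(X_t-\mu)=u_t,\qquad u_t=F(\dots,\varepsilon_{t-1},\varepsilon_t),\qquad H=d+1/2\in(0,1),\tag{1.2}$$

where $B$ is the lag operator, the $\varepsilon_t$ are iid and $\mathbf Eu_t=0$.

The limit law of a *single* rescaled range is well understood; see Feller [7], Mandelbrot [15], Lo [14] and, under (1.2), Wu and Shao [22]. It determines $H$ only to within $1/\log n$. To our knowledge no limit law has been obtained for (1.1) under long memory, even for fractional Gaussian noise, and confidence intervals have instead been tabulated by simulation [20]. The closest results, those of Giraitis, Robinson and Surgailis [10] on aggregated variances and of Bardet and Kammoun [3] on detrended fluctuation analysis, concern quadratic statistics of Gaussian data.

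The bias is a second difficulty. Anis and Lloyd [1] computed $\mathbf EQ_{m,1}$ for iid normal data. For fractional Gaussian noise, simulations show that the estimator is pulled towards a value near $0.7$ [4]. An explanation requires the error made by sampling the maximum of a fractional Brownian bridge on a grid. For Brownian motion such errors were determined in [2], and for fractional Brownian motion a bound of order $m^{-H}\sqrt{\log m}$ is given in [5]. See also Mönch [17] on the local structure at the maximum in the rough case. We find the exact asymptotics of this error for the bridge, for every $H$.

Section 2 states the limit theorems and Section 3 gives applications. All proofs are in the appendix.

## 2. Main Results

Write $\|\cdot\|_q$ for the $\mathcal L^q$ norm and $\|\cdot\|=\|\cdot\|_2$. Let $\mathcal F_t=(\dots,\varepsilon_{t-1},\varepsilon_t)$ and $\mathcal P_t=\mathbf E(\cdot|\mathcal F_t)-\mathbf E(\cdot|\mathcal F_{t-1})$. For $I\subset\mathbf Z$, a superscript $I$ means that the $\varepsilon_i$, $i\in I$, are replaced by independent copies. Let $\delta_q(k)=\|u_k-u_k^{\{0\}}\|_q$ be the physical dependence measure of Wu [21], and let $\zeta_t=\sum_{k\ge t}\mathcal P_tu_k$. Our basic assumption is

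$$u_0\in\mathcal L^q\ \text{ for some }q>\max(4,1/H),\qquad\sum_{k\ge0}\delta_q(k)<\infty,\qquad\|\zeta_0\|>0.\tag{2.1}$$

Let $\mathbb B$ be two-sided fractional Brownian motion, with covariance
$$G(s,t)=\tfrac12(|s|^{2H}+|t|^{2H}-|s-t|^{2H}).$$
Its unit increments are fractional Gaussian noise. For an interval $I$, subtract from $\mathbb B$ its chord over $I$, and let $V(I)$ be $|I|^{-H}$ times the range of the result on $I$. Put $\rho_H=\mathbf EV([0,1])$. With $L$ the least common multiple of the $k_j$, define

$$Y_b=\sum_{j=1}^p\frac{w_jk_j}{L\rho_H}\sum_{i=1}^{L/k_j}V\big(bL+[(i-1)k_j,ik_j]\big),\qquad\sigma^2(H)=L\sum_{b\in\mathbf Z}\operatorname{cov}(Y_0,Y_b).\tag{2.2}$$

Finally let $\theta_m=\mathbf EQ_{m,1}$ and $H_m=\sum_jw_j\log\theta_{k_jm}$. Theorem 2.1 describes the fluctuations of $\hat H$ about $H_m$. Theorems 2.2 and 2.3 treat the bias $H_m-H$.

**Theorem 2.1.** *Assume (1.2) and (2.1). If $m/n\to0$ and $n/m^{1+q/2}\to0$, then*
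$$\sqrt{n/m}\,(\hat H-H_m)\to_D N(0,\sigma^2(H)).$$
*The function $\sigma^2$ is finite, positive and continuous on $(0,1)$.*

**Remark 2.1.** Every $m=o(n)$ with $m\ge n^{1/3}$ is allowed. In contrast with aggregated variances [10], there is no non-normal regime for $H>3/4$. Subtracting the block mean has the decorrelating effect that a vanishing moment has on wavelet coefficients [8].

**Theorem 2.2.** *Assume (1.2), (2.1) and*
$$\sum_{k\ge0}k\,\delta_q(k)<\infty.\tag{2.3}$$
*Then $H_m-H=O(m^{-\beta'})$ for every $\beta'<\beta_0:=\min\{1/4,\ (H-1/q)/2,\ 1-H\}$.*

We do not claim that $\beta_0$ is sharp. For fractional Gaussian noise the exact exponent can be found.

**Theorem 2.3.** *Let $X_t$ be fractional Gaussian noise and $\beta=\min(H,2-2H)$. Then*
$$\theta_m=\rho_Hm^H\{1-\alpha_Hm^{-H}+\gamma_Hm^{2H-2}+o(m^{-\beta})\},\tag{2.4}$$
*where $0<\alpha_H<\infty$. If $H>1/2$, then $2d^2\le\gamma_H\le1/2$. If $H\le1/2$, we may take $\gamma_H=0$.*

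**Corollary 2.1.** *For fractional Gaussian noise, $m^\beta(H_m-H)$ has a finite limit $b_H$, which is positive for $H<2/3$ and negative for $H>2/3$. If $m\sim\lambda n^{1/(1+2\beta)}$ with $\lambda>0$, then*
$$n^{\beta/(1+2\beta)}(\hat H-H)\to_D N\big(b_H\lambda^{-\beta},\ \lambda\sigma^2(H)\big).$$
*If $H\ne2/3$, no choice of $m\to\infty$ with $m=o(n)$ gives $\hat H-H=o_{\mathbf P}(n^{-\beta/(1+2\beta)})$.*

**Remark 2.2.** The estimator is thus biased towards $2/3$, which accounts for the pull seen in simulations. At $H=2/3$ the two corrections in (2.4) have the same order, and we do not decide whether they cancel.

We close this section with the dependence conditions. Both (2.1) and (2.3) allow discrete innovations. The summability requirements hold whenever $\delta_q(k)$ decays geometrically, as it does for many GARCH, bilinear and threshold models [19, 21]. For $u_t=\sum b_k\varepsilon_{t-k}$ they reduce to $\sum|b_k|<\infty$ and $\sum k|b_k|<\infty$.

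Fractional Gaussian noise satisfies both conditions for every $q$. Indeed it has the form (1.2), with $u_t$ Gaussian and with spectral density proportional to
$$|2\sin(\lambda/2)|^{2H+1}\sum_{k\in\mathbf Z}|\lambda+2\pi k|^{-2H-1}.$$
This function is positive and has Fourier coefficients $O(|k|^{-2-2H})$. By the weighted Wiener–Lévy theorem, the Wold coefficients of $u_t$ satisfy $\sum k|b_k|<\infty$.

## 3. Applications

Theorems 2.1 and 2.2 give a confidence interval that needs no estimate of a nuisance parameter. Under (2.1) and (2.3), if $m=\lfloor n^a\rfloor$ with $1/(1+2\beta_0)<a<1$, then
$$\hat H\pm z_{1-\alpha/2}\,\sigma(\hat H)\sqrt{m/n}$$
covers $H$ with probability tending to $1-\alpha$. Here $z_{1-\alpha/2}$ is the normal quantile, and $\sigma$ can be tabulated from (2.2).

The main competitor of R/S analysis is detrended fluctuation analysis (DFA). Let $D_{m,b}^2$ be the mean squared residual from the least squares line through $Z_{m,b}(1),\dots,Z_{m,b}(m)$. Let $\bar D_m^2$ be its average over blocks, and put
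$$\tilde H=\tfrac12\sum_jw_j\log\bar D^2_{k_jm},\qquad\tilde H_m=\tfrac12\sum_jw_j\log\mathbf ED^2_{k_jm,1}.$$

**Theorem 3.1.** *Assume (1.2) and (2.1). If $m\to\infty$ and $m/n\to0$, then*
$$\sqrt{n/m}\,(\tilde H-\tilde H_m)\to_DN(0,\tilde\sigma^2(H)),$$
*where $\tilde\sigma^2(H)>0$ depends only on $H$ and the $k_j$. Under (2.3), $\tilde H_m-H=O(m^{-\min(1,2H)}\log m)$.*

**Remark 3.1.** This extends the Gaussian theory of [3] to nonlinear processes. Since $\min(1,2H)>\beta$, DFA attains a strictly faster rate than R/S for fractional Gaussian noise at every $H\ne2/3$.

## 4. Appendix

We take $\mu=0$. Constants $c,C>0$ do not depend on $m$ or $n$. Write $X_t=\sum_ja_ju_{t-j}$ and $A_j=\sum_{i\le j}a_i$, where $a_j=0$ for $j<0$. For $j\ge0$ the sequence $A_j$ is positive, monotone and of order $(1+j)^d$, and
$$|a_j|\le C(1+j)^{d-1},\qquad|a_{j+1}-a_j|\le C(1+j)^{d-2}.$$
We drop the block index when $b=1$.

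We use the invariance principle of Wu and Shao [22, Theorem 2.1], and of Hannan [12] when $d=0$. Since $\|\mathcal P_0u_k\|_q\le\delta_q(k)$, it shows that under (2.1)
$$m^{-H}\sum_{t\le ms}X_t\Rightarrow\kappa\,\mathbb B(s)\tag{4.1}$$
on compact intervals, where $\kappa>0$ depends only on $d$ and $\|\zeta_0\|$. We also use the dyadic chaining bound: if $qH>1$ and $\|U_k-U_{k'}\|_q\le a|k-k'|^H$, then
$$\big\|\max_{0\le k\le m}|U_k-U_0|\big\|_q\le Cam^H.\tag{4.2}$$

**Lemma 4.1.** *Assume (2.1). For $l\ge0$ let $I_l=(-lm,-(l-1)m]$ and*
$$\Delta_m(l)=\sum_{j\ge0}\delta_q(j)\big(1+|l-\lfloor j/m\rfloor|\big)^{d-2}.$$
*Then $\|\max_k|Z_m(k)|\|_q\le Cm^H$ and*
$$m^{-H}\big\|\max_k|Z_m(k)-Z_m^{I_l}(k)|\big\|_q+\|S_m-S_m^{I_l}\|_q\le C\Delta_m(l).$$
*Moreover $\sup_m\sum_{l\ge K}\Delta_m(l)$ is finite and tends to $0$ as $K\to\infty$.*

*Proof.* Let $T=\sum c_tu_t$ with $c\in\ell^2$. Reveal the $\varepsilon_i$, $i\in I$, one at a time, given the other innovations. The resulting martingale differences have norms at most $\|T-T^{\{i\}}\|_q\le\sum_j\delta_q(j)|c_{i+j}|$. By the inequalities of Burkholder and Minkowski,
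$$\|T-T^I\|_q\le C\sum_j\delta_q(j)\|c\|_{\ell^2(I+j)},\qquad\|T\|_q\le C\|c\|_{\ell^2}.\tag{4.3}$$
For $T=Z_m(k)-Z_m(k')$ with $k'<k$, the coefficients are
$$c_t=\sum_{k'<s\le k}\Big(a_{s-t}-m^{-1}\sum_{i=1}^ma_{i-t}\Big).$$
They vanish for $t>m$, and $\|c\|_{\ell^2}\le C(k-k')^H$. For $t\le-m$ we have $|c_t|\le C(k-k')m|t|^{d-2}$. Since $(k-k')m^{H-1}\le(k-k')^H$, it follows that
$$\|c\|_{\ell^2(I_l)}\le C(k-k')^H(1+l)^{d-2}.$$
Each $I_l+j$ meets at most two blocks, so $\|T-T^{I_l}\|_q\le C(k-k')^H\Delta_m(l)$. Now (4.2) gives the bounds for $Z_m$. The case $k-k'=1$ gives the bound for $S_m$, by the triangle inequality in $\mathbf R^m$. Finally,
$$\sum_{l\ge K}\Delta_m(l)\le C\sum_{j\ge K/2}\delta_q(j)+C(1+K)^{d-1}.\qquad\square$$

*Proof of Theorem 2.1.* We first remove small denominators. Let $e_t=\min\{(X_t-X_{t-1})^2,1\}$. This sequence has positive mean. Its dependence measures in $\mathcal L^q$ are summable, because $\sum|a_j-a_{j-1}|<\infty$. Hence $\|\sum_{t=2}^m(e_t-\mathbf Ee_t)\|_q\le C\sqrt m$. As $S_m^2\ge(4m)^{-1}\sum_{t=2}^me_t$, there is $s_0\in(0,\|X_0\|)$ such that
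$$\mathbf P(S_m<s_0)\le Cm^{-q/2}.$$
Put $Q^\circ_{m,b}=R_{m,b}/\max(S_{m,b},s_0)$. Since $Q_m\le m$,
$$\mathbf E|Q_m-Q_m^\circ|\le Cm^{1-q/2}.\tag{4.4}$$
Under $n/m^{1+q/2}\to0$, with probability tending to one we have $Q=Q^\circ$ on every block. Also $\sqrt{n/m}\,m^{1-H-q/2}\to0$. So we may work with $Q^\circ$ throughout.

Group the observations and the innovations into superblocks of length $Lm$. Let $W_{m,b}\in\mathbf R^p$ have as its $j$th coordinate the average of $Q^\circ/\mathbf EQ^\circ$ over the blocks of length $k_jm$ in superblock $b$. By (4.1), the ergodic theorem and Lemma 4.1,
$$m^{-H}\mathbf EQ_m^\circ\to\kappa\rho_H/\|X_0\|.$$
For the same reasons the $W_{m,b}$ are bounded in $\mathcal L^q$, and their finite dimensional distributions converge to those of the corresponding averages of $V(I)/\rho_H$.

Let $Y_{m,b}$ be a fixed linear combination of the coordinates of $W_{m,b}$, centered. It is a causal function of the iid superblocks of innovations. Denote its $\mathcal L^2$ dependence measure by $\delta^{(m)}(l)$. We have
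$$|Q_m^\circ-(Q_m^\circ)^I|\le C|R_m-R_m^I|+CR_m|S_m-S_m^I|.$$
Since $q\ge4$, Lemma 4.1 shows that $\tau_K:=\sup_m\sum_{l\ge K}\delta^{(m)}(l)$ is finite and tends to $0$. Also
$$|\operatorname{cov}(Y_{m,0},Y_{m,b})|\le\sum_l\delta^{(m)}(l)\,\delta^{(m)}(l+|b|).$$
Thus, as $m,N\to\infty$, the variance of $N^{-1/2}\sum_{b\le N}Y_{m,b}$ tends to the absolutely convergent sum of the limiting covariances.

Let $Y^K_{m,b}$ be the conditional mean of $Y_{m,b}$ given the last $K$ superblocks of innovations. Then $\|Y_{m,b}-Y_{m,b}^K\|\le\tau_K$. Decomposing into martingale projections gives
$$\Big\|N^{-1/2}\sum_{b\le N}(Y_{m,b}-Y^K_{m,b})\Big\|\le\sum_{l\ge0}\min\{2\delta^{(m)}(l),\tau_K\},$$
which tends to $0$ as $K\to\infty$, uniformly in $m$ and $N$. The array $Y^K_{m,b}$ is $K$-dependent and bounded in $\mathcal L^4$. It therefore satisfies the central limit theorem along every subsequence on which the variance converges [18]. Hence $N^{-1/2}\sum_{b\le N}Y_{m,b}$ is asymptotically normal.

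Take $N=\lfloor n/(Lm)\rfloor$. Only a bounded number of blocks are left over, and the delta method gives the stated limit. For iid normal $u_t$ the constants above are locally uniform in $d$. So the series (2.2), whose terms are continuous in $H$, converges locally uniformly, and $\sigma^2$ is continuous.

It remains to prove positivity. Take a smooth $\phi\not\equiv0$ supported in $(0,1)$, and let $\phi_b=\phi(\cdot-bL)$. The Cameron–Martin norm of $\sum x_b\phi_b$ is at most $C\|x\|_{\ell^2}$; see (4.5) below. Hence, for small $c>0$, we can write
$$\mathbb B=\mathbb B'+c\sum_b\xi_b\phi_b,$$
with $\xi_b$ iid standard normal and independent of $\mathbb B'$. Given $\mathbb B'$, the $Y_b$ are independent, so $\sigma^2(H)\ge L\,\mathbf E\operatorname{var}(Y_0|\mathbb B')$.

Write $Y_0=y(\mathbb B)$. The functional $y$ is Lipschitz and positively homogeneous. Therefore, as $t\to\infty$,
$$t^{-1}y(\mathbb B'+t\phi)\to y(\phi)=\frac{\max\phi-\min\phi}{L\rho_H}\sum_jw_jk_j^{1-H}>0.$$
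So $Y_0$ is a nonconstant continuous function of $\xi_0$, and the conditional variance is positive. $\square$

The next three lemmas concern $\mathbb B$. Put $h=\min(H,1-H)$. The Cameron–Martin norm $|\phi|_H$ is the least constant such that $|\sum x_s\phi(s)|\le|\phi|_H\|\sum x_s\mathbb B(s)\|$ for all finite sums. For compactly supported $\phi\in C^2$ with $\phi(0)=0$,
$$|\phi|_H^2=c\int|\hat\phi(\lambda)|^2|\lambda|^{2H+1}d\lambda.\tag{4.5}$$
In particular, a smooth bump of fixed shape, height $1$ and width $r$ has norm $Cr^{-H}$.

A smooth dyadic partition gives the following consequence. Suppose that $\phi$ vanishes on $[-r,r]$ and that $|\phi^{(j)}(s)|\le a|s|^{H-\nu-j}$ for $j\le2$, where $\nu>0$. Then
$$|\phi|_H\le C_\nu\,a\,r^{-\nu}.\tag{4.6}$$

For a finite set $I\subset\mathbf R\setminus\{0\}$, regard $G$ as a matrix indexed by $I$, and write $|x|_G^2=x^\top Gx$.

**Lemma 4.2.** *There is $\eta\in(0,1)$, depending only on $H$, such that $\Lambda=\operatorname{diag}(|s|^{-\eta})$ satisfies*
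$$|x^\top(\Lambda G\Lambda^{-1}-G)y|\le\tfrac12|x|_G|y|_G\qquad\text{for all }I,x,y.$$

*Proof.* With $g_+=1-\cos$ and $g_-=\sin$,
$$G(s,t)=c\sum_\pm\int_0^\infty g_\pm(s\lambda)g_\pm(t\lambda)\lambda^{-2H-1}d\lambda.$$
On $-1<\operatorname{Re}z<0$ the Mellin transforms of $g_\pm$ are
$$M_+(z)=-\Gamma(z)\cos(\pi z/2),\qquad M_-(z)=\Gamma(z)\sin(\pi z/2).$$
They have no zeros there. By Stirling's formula, $|M_\pm(z)|\asymp(1+|\operatorname{Im}z|)^{\operatorname{Re}z-1/2}$ on closed substrips.

Let $e_+(s,\omega)=|s|^{H-i\omega}$ and $e_-(s,\omega)=\operatorname{sgn}(s)e_+(s,\omega)$. For $0\le\eta<h$, Parseval's formula gives
$$|s|^{-\eta}G(s,t)|t|^\eta=c'\sum_\pm\int e_\pm(s,\omega)\overline{e_\pm(t,\omega)}\,\Phi_\pm(\eta,\omega)\,d\omega,$$
where $\Phi_\pm(\eta,\omega)=M_\pm(-H-\eta+i\omega)M_\pm(-H+\eta-i\omega)$. For complex $|\eta|\le h/2$ we have $|\Phi_\pm(\eta,\omega)|\le C\Phi_\pm(0,\omega)$. By Cauchy's estimate, for small $\eta$ and all $\omega$,
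$$|\Phi_\pm(\eta,\omega)-\Phi_\pm(0,\omega)|\le\tfrac12\Phi_\pm(0,\omega).$$
The Cauchy–Schwarz inequality finishes the proof. $\square$

The next lemma says that moving a distant barrier has little effect near the origin. It combines the coupling of Langevin dynamics used by Funaki and Spohn [9] with a weight in the manner of Combes and Thomas [6].

**Lemma 4.3.** *Let $I_1,I_2\subset I$ be disjoint. Let $\mathbf E_b$ be expectation for $(\mathbb B(s))_{s\in I}$ conditioned on $\mathbb B\ge b$ on $I_1$ and $\mathbb B=b$ on $I_2$. Let $f$ be bounded, $1$-Lipschitz in the maximum norm, and dependent only on the sites $|s|\le K$. Then, for any function $\psi$,*
$$|\mathbf E_bf-\mathbf E_{b+\psi}f|\le3K^{H+\eta}\,\big||s|^{-\eta}\psi(s)\big|_H.$$

*Proof.* Replace the conditioning by the weight $\exp\{-\sum_sU_s(y_s-b_s)\}$. Here $U_s(x)=k\min(x,0)^2$ on $I_1$, $U_s(x)=kx^2$ on $I_2$, and $U_s=0$ elsewhere. These laws converge weakly to the conditional ones as $k\to\infty$, so it suffices to treat fixed $k$.

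Run the diffusion
$$dY=-\{G^{-1}Y+U'(Y-b)\}\,dt+\sqrt2\,dW,$$
together with its analogue $\tilde Y$ for $b+\psi$. Use the same Brownian motion $W$, and start each process in its stationary law. Put $D=\tilde Y-Y$, $y=\Lambda G^{-1}D$ and $a=||s|^{-\eta}\psi|_H$.

By convexity, $U_s'(\tilde Y_s-b_s-\psi_s)-U_s'(Y_s-b_s)$ has the sign of $D_s-\psi_s$. Since $\Lambda D=\Lambda G\Lambda^{-1}y$, Lemma 4.2 gives
$$\frac12\frac d{dt}\|\Lambda(D-\psi)\|_{\ell^2}^2\le-y^\top\Lambda G\Lambda^{-1}y+y^\top\Lambda\psi\le-\tfrac12|y|_G^2+a|y|_G.$$
Integrating and applying Jensen's inequality, we get
$$\limsup_{t\to\infty}\frac1t\int_0^t\mathbf E|y|_G\le2a.$$
Lemma 4.2, with $x$ a coordinate vector, also gives $|D_s|\le\frac32|s|^{H+\eta}|y|_G$. At each time, $(Y,\tilde Y)$ is a coupling of the two laws, so the result follows. $\square$

**Lemma 4.4.** *Let $Z(t)=\mathbb B(t)-t\mathbb B(m)/m$ and*
$$O_m=\max_{t\in[0,m]}Z(t)-\max_{k\in\{0,\dots,m\}}Z(k).$$
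*Then $\mathbf EO_m$ converges to a limit $c_H\in(0,\infty)$.*

*Proof.* Call an event *negligible* if its probability is $O(m^{-k})$ for every $k$. All bounds below are uniform in the site $i$ and in the even integer $r$, where
$$m^{h/80}\le r\le m^{h/20}.\tag{4.7}$$
Put $M=\sqrt m$, $K=r^{\eta/4}$ and $J=\{s\in\mathbf Z/r:0<|s|\le r\}$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ off $(-1,1)$. Define the barrier
$$b(s)=-(\log r)|s|^H\{1-\chi(s/r)\}.$$

Let $\nu_r$ be the law of $\mathbb B|_J$ given that $\mathbb B(k)\ge b(k)$ for all integers $|k|\le r$. This event has probability at least $c/r$. Indeed, the minimum of $\mathbb B$ on $\{0,\dots,3r\}$ lies in $[r,2r]$ with probability at least $c$, and each such position has probability at most $\mathbf P(\mathbb B(k)\ge0,\ |k|\le r)$.

*Step 1: the position of the maximum.* Let $\tau$ be the first integer maximizer of $Z$. Call $i$ *regular* if $2M\le i\le m-2M$ and $\mathbf P(\tau=i)\ge m^{-2}$. We claim that
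$$\mathbf P(\tau\text{ is not regular})\le C/\log m.\tag{4.8}$$
Consider the events $\mathbb B(2^j)\ge2^{jH}$ for $m^{2/3}\le2^j\le m^{3/4}$. They have the same positive probability, and their covariances decay exponentially in $|j-j'|$. By Chebyshev's inequality, one of them occurs with probability at least $1-C/\log m$. In that case $\max_kZ(k)\ge m^{2H/3}/2$, off a negligible event. Within $2M$ of the endpoints, however, $Z(k)\le M^H\log m$ off a negligible event. This proves (4.8).

*Step 2: the local law.* Put $Y(s)=Z(\tau)-Z(\tau+s)$. Let $f$ be a $1$-Lipschitz function of the sites in $J\cap[-K,K]$, with $0\le f\le K$. We show that, for regular $i$,
$$|\mathbf E\{f(Y)\mid\tau=i\}-\nu_r(f)|\le Cm^{-c}.\tag{4.9}$$

First we remove the chord. The process $\tilde{\mathbb B}(s)=\mathbb B(i)-\mathbb B(i+s)$ is a fractional Brownian motion. On $\{\tau=i\}$ we have $Y(s)=\tilde{\mathbb B}(s)+\xi s$, where
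$$\xi=\{\tilde{\mathbb B}(-i)-\tilde{\mathbb B}(m-i)\}/m.$$
The function $v(s)=s\chi(s/(2M))$ vanishes at $-i$ and $m-i$. So the map $\tilde{\mathbb B}\mapsto\tilde{\mathbb B}+\xi v$ is a shear that preserves $\xi$. Its image has density
$$\exp\{\xi\,\mathcal I(v)-\xi^2|v|_H^2/2\}$$
with respect to the law of $\tilde{\mathbb B}$, where $\mathcal I(v)$ is the Wiener integral. Since $\|\xi\|=m^{H-1}$ and $|v|_H\le CM^{1-H}$, the density is $1+O(m^{-h/2}\log^2m)$ off an event that is negligible under both laws.

The sheared process equals $Y$ on $[-M,M]$. Up to an error $Cm^{-c}$, the conditional mean in (4.9) is therefore $\mathbf E\{f(\mathbb B)|\mathcal E\}$, where
$$\mathcal E=\{\mathbb B(k)\ge0,\ |k|\le M\}\cap\mathcal E',\qquad\mathbf P(\mathcal E)\ge m^{-3},$$
and $\mathcal E'$ depends only on $\Xi=(\mathbb B(k):M<|k|\le m)$.

Next we lower the barrier. Keep the law of $\Xi$ given $\mathcal E$. Conditionally on $\Xi$, replace the barrier $0$ on $|k|\le M$ by $\psi(k)=b(k)\chi(k/M)$, and call the resulting law $\mathbf Q$. The function $\psi$ vanishes at the sites of $\Xi$. By Lemma 4.3 and (4.6), the mean of $f$ changes by at most
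$$CK^2r^{-\eta}\log r\le Cm^{-c}.$$
Because $\psi\le0$, we have $d\mathbf Q/d\mathbf P\le1/\mathbf P(\mathcal E)\le m^3$. So negligible events remain negligible under $\mathbf Q$.

Finally we decouple. Let $\mathcal G=\sigma(\mathbb B(k):M/2<|k|\le m)$. For $s\in J$, (4.6) gives
$$\|\mathbf E\{\mathbb B(s)|\mathcal G\}\|\le\big|G(s,\cdot)\{1-\chi(2\,\cdot/M)\}\big|_H\le Cr^2M^{-h}\le Cr^{-8}.$$
Off a negligible event in $\mathcal G$, all these conditional means are at most $r^{-8}\log m$ in absolute value.

Any vector on $J$ of maximum norm $1$ is interpolated by $2r^2$ bumps of width $1/r$. Their sum has Cameron–Martin norm at most $Cr^3$ and vanishes at the sites of $\mathcal G$. The conditional laws of $\mathbb B|_J$ given $\mathcal G$ differ only in their means. By the Cameron–Martin formula, off the negligible event they are therefore within $Cr^{-5}\log m$ of the unconditional law in total variation.

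The event that $\mathbb B(k)<b(k)$ for some $r<|k|\le M/2$ is negligible. So its conditional probability is at most $1/m$, off another negligible event in $\mathcal G$. Now
$$\mathbf Q(\cdot|\mathcal G)=\mathbf P\big(\cdot\mid\mathcal G,\ \mathbb B(k)\ge b(k)\text{ for }|k|\le M/2\big),$$
and the event defining $\nu_r$ has probability at least $c/r$. Hence the $\mathbf Q$-law of $\mathbb B|_J$ is within $Cr^{-4}\log m$ of $\nu_r$ in total variation. This proves (4.9).

*Step 3: localization.* For regular $i$ let $\phi(t)=(\log m)\chi(2(t-i)/K)$. If $Z-\phi$ has its integer maximum at $i$, then almost surely $\tau=i$ and $Y(k)\ge\log m$ at all sites with $|k|\ge K/2$. Since $|\phi|_H\le CK^{-H}\log m$, the Cameron–Martin formula shows that this event has probability at least $(1-Cm^{-c})\mathbf P(\tau=i)$.

Off a negligible event, $Z$ oscillates by at most $\log m$ on unit intervals, and by at most $r^{-H}\log m$ on intervals of length $1/r$. When all this holds, the continuous maximum lies within $K/2+1$ of $\tau$, and
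$$0\le O_m-f_r(Y)\le r^{-H}\log m,\qquad f_r(y)=\min\Big\{K,\max_{s\in J,\,|s|\le K}(-y_s)_+\Big\}.$$
Also $\|O_m\|_4\le C\sqrt{\log m}$. So (4.8), (4.9) and Hölder's inequality yield
$$|\mathbf EO_m-\nu_r(f_r)|\le C(\log m)^{-1/4}.$$

*Step 4: the limit.* The number $\nu_r(f_r)$ does not depend on $m$. Take $r_j=2^{2^j}$. The ranges of $m$ allowed by (4.7) for consecutive $r_j$ overlap, and they cover all large $m$. The errors on these ranges are $O(2^{-j/4})$, which is summable. Hence $\mathbf EO_m$ has a finite limit $c_H$.

The same argument with $f(y)=\min(K,|y_{1/2}|)$ shows that $\mathbf E|Y(1/2)|\le C$. Given $\mathbb B(0),\dots,\mathbb B(m)$, the variable $Y(1/2)$ is normal. Its variance is at least some $c^2>0$, because a bump supported in $(\tau,\tau+1)$ has bounded Cameron–Martin norm. With $N$ standard normal, Jensen's inequality gives
$$\mathbf EO_m\ge\mathbf E\{-Y(1/2)\}_+\ge\mathbf E(cN-C)_+>0.\qquad\square$$

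*Proof of Theorem 2.3.* Realize $X_t=m^H\{\mathbb B(t/m)-\mathbb B((t-1)/m)\}$ and put $V_m=m^{-H}R_m$. Then $V_m\to V([0,1])$ in $\mathcal L^2$. By Lemma 4.4 and symmetry,
$$\mathbf EV_m=\rho_H-2c_Hm^{-H}+o(m^{-H}).\tag{4.10}$$
We have $\mathbf ES_m^2=1-m^{2H-2}$. Since $S_m^2$ is a Gaussian quadratic form,
$$\|S_m^2-1\|_4^2\le C(m^{-1}\log m+m^{4H-4})=o(m^{-\beta}).$$
Use (4.4) with large $q$, and expand $1/\max(S_m,s_0)$ about $S_m^2=1$. This gives
$$m^{-H}\theta_m=(1+\tfrac12m^{2H-2})\mathbf EV_m-\tfrac12\operatorname{cov}(V_m,S_m^2)+o(m^{-\beta}).\tag{4.11}$$

On the Gaussian space of $\mathbb B$, define a symmetric finite rank operator $N_m$ by $\langle\xi,N_m\xi\rangle=\operatorname{cov}(V_m,\xi^2)$. As a function of the data, $V_m$ is convex and homogeneous of degree one. Gaussian integration by parts therefore gives $N_m\ge0$ and $\operatorname{tr}N_m=\mathbf EV_m$.

Let $\Sigma_m$ be the covariance matrix of $(X_t-\bar X_m)_{t\le m}$. It follows that
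$$0\le\operatorname{cov}(V_m,S_m^2)\le m^{-1}\|\Sigma_m\|_{\rm op}\,\mathbf EV_m.$$
If $H\le1/2$, the spectral density is bounded, so this covariance is $O(1/m)$. Then (2.4) holds with $\alpha_H=2c_H/\rho_H$.

Let $H>1/2$. For $g\in L^2[0,1]$ put $\mathcal Jg=\int_0^1(g-\int_0^1g)\,d\mathbb B$. Then $\mathcal J^*\mathcal J$ is the compression to mean zero functions of the integral operator with kernel $2dH|s-t|^{2d-1}$. In particular $\mathcal J$ is compact. On mean zero functions we may subtract the constant $2dH$ from the kernel, which leaves it nonnegative. Schur's test and the inequality $2^{1-2d}\le2-2d$ give
$$\|\mathcal J\|_{\rm op}^2\le H(2^{1-2d}-2d)\le1-4d^2.$$

Let $\Pi_m$ be the projection onto step functions with mesh $1/m$. Then
$$\operatorname{cov}(V_m,S_m^2)=m^{2H-2}\operatorname{tr}(N_m\mathcal J\Pi_m\mathcal J^*).$$
By compactness, $\mathcal J\Pi_m\mathcal J^*\to\mathcal J\mathcal J^*$ in operator norm. The $N_m$ are bounded in trace norm, and they converge weakly because $V_m$ converges in $\mathcal L^2$. Hence the trace tends to $\rho_H\lambda_H$ for some $\lambda_H\in[0,1-4d^2]$. By (4.10) and (4.11), (2.4) holds with $\alpha_H=2c_H/\rho_H$ and $\gamma_H=(1-\lambda_H)/2$. $\square$

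*Proof of Corollary 2.1.* By (2.4),
$$H_m-H=-\alpha_Hm^{-H}\sum_jw_jk_j^{-H}+\gamma_Hm^{2H-2}\sum_jw_jk_j^{2H-2}+o(m^{-\beta}).$$
Both sums are negative, which gives $b_H$ and its sign. Theorem 2.1 gives the limit law, and also the optimality along subsequences with $m\ge n^{1/4}$.

If $m<n^{1/4}$, then (4.4) and the variance bound for $Q^\circ$ show that $\hat H-H_m=O_{\mathbf P}(\sqrt{m/n}+1/m)=o_{\mathbf P}(m^{-\beta})$. The error then has exact order $m^{-\beta}$, which is larger than $n^{-\beta/(1+2\beta)}$. $\square$

*Proof of Theorem 2.2.* We approximate the partial sums of $u_t$ by a martingale and carry the error through the fractional filter by summation by parts, as in [22].

Under (2.3), $u_t-\zeta_t=v_{t-1}-v_t$, where $v_t=\sum_{j\ge1}\mathbf E(u_{t+j}|\mathcal F_t)\in\mathcal L^q$. The dependence measures of $\zeta_t$ are at most $2\sum_{j\ge k}\delta_q(j)$, so they are summable. With $s=\|\zeta_0\|$, the projection decomposition and Doob's inequality give
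$$\Big\|\max_{k\le l}\Big|\sum_{t=1}^k(\zeta_t^2-s^2)\Big|\Big\|\le C\sqrt l.$$

On an interval of length $l$, apply the martingale Skorokhod embedding [11, Theorem A.1], conditionally on the innovations before the interval. It represents the partial sums of $\zeta_t$ as $W(\tau_k)$, for a Brownian motion $W$. The process $\tau_k-\sum_{t\le k}\zeta_t^2$ is a martingale whose increments are bounded in $\mathcal L^2$. Hence $\|\max_{k\le l}|\tau_k-ks^2|\|\le C\sqrt l$.

By the Hölder continuity of $W$, for any fixed $\nu\in(1/4,1/2)$,
$$\mathbf E\max_{k\le l}|W(\tau_k)-W(ks^2)|\le Cl^\nu.$$
The same bound holds for $\mathbf E\max_{t\le l}|v_t|$.

Make this construction on $(-m,m]$ and on each interval $(-2^{j+1}m,-2^jm]$, $j\ge0$, conditionally independently given the innovations. Each Brownian motion is independent of everything that precedes its interval. We obtain iid $N(0,s^2)$ variables $g_t$ such that $E_t=\sum_{t<i\le m}(u_i-g_i)$ satisfies
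$$\mathbf E\max_{-l\le t\le m}|E_t|\le Cl^\nu,\qquad l\ge m.\tag{4.12}$$

Replace $X_t$ by its backward moving average of length $\ell=\lceil\sqrt m\rceil$. By (4.2) and (4.3), this changes $\mathbf ER_m$ by at most $C\ell^H(m/\ell)^{1/q}$. The new filter is $\bar a_j=(A_j-A_{j-\ell})/\ell$. The monotonicity of $A_j$ gives $\sum_{j\le3m}|\bar a_j|\le C(\ell^d+m^d)$.

Let $c_t$ be the coefficient of $u_t$ in the smoothed $Z_m(k)$. Uniformly in $k$,
$$\sum_{t\ge-2m}|c_{t+1}-c_t|\le C(\ell^d+m^d),\qquad|c_{t+1}-c_t|\le Cm|t|^{d-2}\quad(t<-2m).$$
Now $\sum c_t(u_t-g_t)=\sum(c_{t+1}-c_t)E_t$. By (4.12), replacing $u_t$ by $g_t$ changes the expected smoothed range by at most $Cm^\nu(\ell^d+m^d)$.

The same comparison applies to the multiple of fractional Gaussian noise that has the same $s$. Together with (4.10), this gives
$$m^{-H}\mathbf ER_m=\kappa\rho_H+O\big(m^{\nu-1/2}+m^{\nu-1/4-H/2}+m^{-(H-1/q)/2}\big).$$

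For the denominator, the $\mathcal L^2$ dependence measure of $X_t^2$ at lag $k$ is at most $C\sum_{j\le k}|a_j|\delta_4(k-j)$. Also $\|\bar X_m\|_4\le Cm^{H-1}$. Hence
$$\|S_m^2-\mathbf EX_0^2\|\le Cm^{-\min(1/2,\,1-H)}.$$
Take $\nu$ close to $1/4$, and use (4.4) and the Cauchy–Schwarz inequality. We get $m^{-H}\theta_m=\kappa\rho_H/\|X_0\|+O(m^{-\beta'})$, which proves the theorem. $\square$

*Proof of Theorem 3.1.* The quantity $D_m$ is a seminorm of $Z_m$, bounded by the maximum norm. By Lemma 4.1, $m^{-2H}D_m^2$ is bounded in $\mathcal L^{q/2}$ and
$$m^{-2H}\|D_m^2-(D_m^{I_l})^2\|\le C\Delta_m(l).$$
Since $q/2>2$, the proof of Theorem 2.1 applies, and no truncation is needed.

For positivity, choose the bump $\phi$ orthogonal to affine functions. The limiting functional $y$ is now quadratic, and $y(\phi)$ is a positive multiple of $\sum w_jk_j^{-2H}\ne0$. So $t\mapsto y(\mathbb B'+t\phi)$ is again nonconstant.

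Under (2.3), the spectral density of $u_t$ is Lipschitz. Comparison with fractional Gaussian noise then gives, for $0\le k\le m$,
$$v(k):=\operatorname{var}(X_1+\dots+X_k)=\kappa^2k^{2H}+O(1+m^{2H-1}\log m).$$
Let $P$ be the projection of $\mathbf R^m$ onto affine sequences. Then
$$\mathbf ED_m^2=\frac1{2m}\sum_{k,l=1}^mP_{kl}\,v(|k-l|),\qquad mP_{kl}=1+12\Big(\frac km-\frac12\Big)\Big(\frac lm-\frac12\Big)+O(1/m).$$
A Riemann sum approximation shows that $m^{-2H}\mathbf ED_m^2$ differs from its positive limit by $O(m^{-\min(1,2H)}\log m)$. $\square$

## References

[1] Anis, A. A. and Lloyd, E. H. (1976). The expected value of the adjusted rescaled Hurst range of independent normal summands. *Biometrika* **63**, 111–116.

[2] Asmussen, S., Glynn, P. and Pitman, J. (1995). Discretization error in simulation of one-dimensional reflecting Brownian motion. *Ann. Appl. Probab.* **5**, 875–896.

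[3] Bardet, J.-M. and Kammoun, I. (2008). Asymptotic properties of the detrended fluctuation analysis of long-range-dependent processes. *IEEE Trans. Inform. Theory* **54**, 2041–2052.

[4] Bassingthwaighte, J. B. and Raymond, G. M. (1994). Evaluating rescaled range analysis for time series. *Ann. Biomed. Eng.* **22**, 432–444.

[5] Borovkov, K., Mishura, Y., Novikov, A. and Zhitlukhin, M. (2017). Bounds for expected maxima of Gaussian processes and their discrete approximations. *Stochastics* **89**, 21–37.

[6] Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* **34**, 251–270.

[7] Feller, W. (1951). The asymptotic distribution of the range of sums of independent random variables. *Ann. Math. Statist.* **22**, 427–432.

[8] Flandrin, P. (1992). Wavelet analysis and synthesis of fractional Brownian motion. *IEEE Trans. Inform. Theory* **38**, 910–917.

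[9] Funaki, T. and Spohn, H. (1997). Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model. *Comm. Math. Phys.* **185**, 1–36.

[10] Giraitis, L., Robinson, P. M. and Surgailis, D. (1999). Variance-type estimation of long memory. *Stochastic Process. Appl.* **80**, 1–24.

[11] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[12] Hannan, E. J. (1979). The central limit theorem for time series regression. *Stochastic Process. Appl.* **9**, 281–289.

[13] Hurst, H. E. (1951). Long-term storage capacity of reservoirs. *Trans. Amer. Soc. Civil Eng.* **116**, 770–799.

[14] Lo, A. W. (1991). Long-term memory in stock market prices. *Econometrica* **59**, 1279–1313.

[15] Mandelbrot, B. B. (1975). Limit theorems on the self-normalized range for weakly and strongly dependent processes. *Z. Wahrsch. Verw. Gebiete* **31**, 271–285.

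[16] Mandelbrot, B. B. and Wallis, J. R. (1969). Robustness of the rescaled range R/S in the measurement of noncyclic long run statistical dependence. *Water Resour. Res.* **5**, 967–988.

[17] Mönch, C. (2026). Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374.

[18] Orey, S. (1958). A central limit theorem for $m$-dependent random variables. *Duke Math. J.* **25**, 543–546.

[19] Shao, X. and Wu, W. B. (2007). Asymptotic spectral theory for nonlinear time series. *Ann. Statist.* **35**, 1773–1801.

[20] Weron, R. (2002). Estimating long-range dependence: finite sample properties and confidence intervals. *Physica A* **312**, 285–299.

[21] Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* **102**, 14150–14154.

[22] Wu, W. B. and Shao, X. (2006). Invariance principles for fractionally integrated nonlinear processes. *IMS Lecture Notes Monogr. Ser.* **50**, 20–30.
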